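\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\lcc}{lcc}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Stability and equality for local clique covers]
{Stability and Equality in the Chromatic Bound for Local Clique Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davoodi proved that the local clique cover number of an $n$-vertex graph satisfies $\lcc(G)+\chi(G)\le n+1$. We find, up to an additive constant, the best improvement of this inequality in terms of the defect $\gamma=n+1-\alpha(G)-\chi(G)$. The right side can be lowered by $\gamma/2+(1/2+o(1))\rho(\gamma)$, where $\rho(m)=\Theta(\sqrt{m\log m})$ is the least independence number of a triangle-free graph of order $m$, and both terms are optimal. We also determine all graphs attaining Davoodi's bound. For $n\ge2$, they are the graphs that have a universal vertex and satisfy $\chi(G)+\chi(\overline G)=n+1$. Both proofs begin with the inequality $2\lcc(G)\le n+\alpha(G)-\omega(G)+1$, which is at least as strong as the chromatic bound for every graph.
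\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A family $\mathcal C$ of cliques of a graph $G$ is an \emph{edge-clique cover} if each edge lies in one of them. The \emph{valency} of a vertex counts the cliques of $\mathcal C$ through it. The \emph{local clique cover number} $\lcc(G)$ is the least $q$ for which some edge-clique cover has all valencies at most $q$. Equivalently, it is the least $q$ for which $G$ is an intersection graph of sets of size at most $q$ \cite{JMO}.

Bujt\'as, Davoodi, Gy\H{o}ri, and Tuza \cite{BDGT} studied the conjecture that every graph of order $n$ satisfies
\begin{equation}\label{eq:chromatic}
\lcc(G)+\chi(G)\le n+1.
\end{equation}
They verified it for claw-free graphs, and for all graphs with $\omega(G)$ in place of $\chi(G)$. Davoodi \cite{Davoodi} proved the conjecture. He also showed that the right side can be lowered by one if $G$ has no universal vertex, and by $m-2$ if $G$ has an induced matching of size $m\ge2$. He left the classification of the equality cases open.

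We measure the distance of a graph from equality by its \emph{defect}
\[
\gamma(G)=n+1-\alpha(G)-\chi(G).
\]
This integer is nonnegative, since a maximum independent set needs only one color. For $k\ge0$, put
\[
g(k)=\min\{\nu(X)+1-\chi(X): X\text{ is nonempty and triangle-free},\ \gamma(X)\ge k\},
\]
where $\nu$ is the matching number. Let $\rho(m)$ be the least independence number of a triangle-free graph of order $m$. By the theorems of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} and Kim \cite{Kim},
\begin{equation}\label{eq:ramsey}
\rho(m)=\Theta\bigl(\sqrt{m\log m}\bigr).
\end{equation}
Our first result determines, within a constant, how far \eqref{eq:chromatic} can be improved in terms of the defect.

\begin{theorem}\label{thm:stability}
There is an absolute constant $C$ such that every graph $G$ of order $n$ satisfies
\[
\lcc(G)+\chi(G)\le n+1-g(\gamma(G))+C.
\]
For every $k\ge0$, some graph $G$ with $\gamma(G)\ge k$ has $\lcc(G)+\chi(G)\ge |V(G)|+1-g(k)$. Moreover, as $k\to\infty$,
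\begin{equation}\label{eq:g}
g(k)=\frac k2+\Bigl(\frac12+o(1)\Bigr)\rho(k).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:explicit}
There are absolute constants $c>0$ and $\gamma_0$ such that every graph of order $n$ and defect $\gamma\ge\gamma_0$ satisfies
\[
\lcc(G)+\chi(G)\le n+1-\frac\gamma2-c\sqrt{\gamma\log\gamma}.
\]
For all graphs, $2\lcc(G)+\chi(G)\le n+\alpha(G)+O(1)$.
\end{corollary}

Thus the bound $n+1-\chi(G)$ on $\lcc(G)$ is asymptotically halved whenever $\alpha(G)=o(n-\chi(G))$. Our second result concerns the other end of the range and solves the equality problem of \cite{Davoodi}.

\begin{theorem}\label{thm:equality}
A graph $G$ of order $n\ge2$ satisfies $\lcc(G)+\chi(G)=n+1$ if and only if $V(G)$ is the disjoint union of sets $K_0,I_0,C_0$ such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item $K_0$ is a clique containing a universal vertex of $G$;
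\item $I_0$ is independent, and possibly empty;
\item $C_0$ induces $K_1$ or $C_5$, is complete to $K_0$, and is anticomplete to $I_0$.
\end{enumerate}
\end{theorem}

Without the requirement of a universal vertex, these are the graphs attaining equality in the Nordhaus--Gaddum bound $\chi(G)+\chi(\overline G)\le n+1$ \cite{NG}, as described by Finck \cite{Finck}. They have defect at most one.

Both theorems rest on the following inequality, which has no error term.

\begin{theorem}\label{thm:independence}
Every graph $G$ of order $n\ge1$ satisfies
\[
2\lcc(G)\le n+\alpha(G)-\omega(G)+1.
\]
\end{theorem}

Adding the known inequality $2\chi(G)\le n+\omega(G)-\alpha(G)+1$ \cite{BD,Schiermeyer} gives \eqref{eq:chromatic}, so Theorem~\ref{thm:independence} also provides a new proof of Davoodi's theorem. We use the construction of \cite{BDGT,Davoodi} for covering the edges at the two ends of an edge. The gain comes from choosing this edge so that both ends have many nonneighbors.

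Theorem~\ref{thm:stability} requires further savings. A matching much larger than half a minimum vertex cover gives a linear saving, once excess valency is passed from the vertices deleted early to those deleted later. Many disjoint triangles also give a linear saving. Apart from large cliques, which are treated separately, a graph with neither feature is nearly triangle-free and can be covered directly. Our estimate of $g$ combines the Tutte--Berge formula with Ramsey graphs. This combination was used for the difference $\chi-\omega$ by Gy\'arf\'as, Seb\H{o}, and Trotignon \cite{GST} and by Bir\'o, F\"uredi, and Jahanbekam \cite{BFJ}.

Section~\ref{sec:prelim} fixes notation and collects facts on matchings and colorings. Theorem~\ref{thm:independence} is proved in Section~\ref{sec:extension} and Theorem~\ref{thm:equality} in Section~\ref{sec:equality}. Section~\ref{sec:savings} establishes the linear savings, and Section~\ref{sec:stability} deduces Theorem~\ref{thm:stability}. Section~\ref{sec:conclusion} states what remains open.

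\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $|G|$ for the order of $G$ and identify a vertex set with the subgraph it induces. A vertex is \emph{universal} if all other vertices are its neighbors. Covers may contain repeated cliques and cliques of order at most one, and $\val(v)$ denotes the valency of $v$ in the cover at hand. Let $\theta(G)=\chi(\overline G)$ be the least number of cliques partitioning $V(G)$. Let $\theta_3(G)$ be the corresponding number when the cliques have order at most three. On the empty graph, $\alpha,\omega,\chi,\nu,\theta,\theta_3$, and $\lcc$ vanish. Implied constants are absolute unless a subscript indicates otherwise.

For a graph $G$ of order $n$, put
\[
r(G)=n+1-\chi(G),\qquad \tau(G)=n-\alpha(G),\qquad b(G)=\frac{n+\alpha(G)}2,
\]
\[
\beta(G)=\alpha(G)-\bigl(n-2\nu(G)\bigr)=2\nu(G)-\tau(G).
\]
Thus $\gamma=r-\alpha$, and $\tau$ is the vertex cover number. Since $\nu\le\tau\le2\nu$, we have $0\le\beta\le\nu\le\tau$. A maximum matching and its exposed vertices give
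\begin{equation}\label{eq:theta}
\theta(G)\le n-\nu(G)=b(G)-\beta(G)/2,
\end{equation}
with equality if $G$ is triangle-free. If $G$ has $t$ disjoint triangles, then applying \eqref{eq:theta} to the remaining vertices gives
\begin{equation}\label{eq:theta-triangles}
\theta(G)\le b(G)-t/2.
\end{equation}

\begin{lemma}\label{lem:TB}
For a graph $D$, put $e(D)=\alpha(D)-1$ if $|D|$ is odd, and $e(D)=\alpha(D)$ otherwise. Every graph $G$ has a vertex set $S$ such that
\begin{equation}\label{eq:TB}
|S|+\sum_D e(D)\le\beta(G),
\end{equation}
where $D$ ranges over the components of $G-S$. If $G$ is triangle-free, then $e(D)\ge\max\{1,\alpha(D)/2\}$ whenever $|D|\ge2$, and every matching $M$ of $G$ satisfies $\alpha(V(M))\le2\beta(G)$.
\end{lemma}

\begin{proof}
By the Tutte--Berge formula \cite{LP}, there is a set $S$ for which $G-S$ has exactly $|S|+|G|-2\nu(G)$ odd components. Now \eqref{eq:TB} follows from $\sum_D\alpha(D)\le\alpha(G)$.

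Let $G$ be triangle-free. An odd component with at least three vertices has $\alpha(D)\ge2$, which gives the bound on $e(D)$. At most $|S|$ edges of $M$ meet $S$, and the others lie in components of order at least two. Hence $\alpha(V(M))\le|S|+\sum_{|D|\ge2}\alpha(D)\le2\beta(G)$.
\end{proof}

We need two standard coloring estimates. First,
\begin{equation}\label{eq:triangle-free-coloring}
\chi(X)\le2\sqrt{|X|}+1\qquad\text{if $X$ is triangle-free}.
\end{equation}
Indeed, remove neighborhoods of size at least $\sqrt{|X|}$ as color classes for as long as possible, and color the rest greedily. Second, by Ramsey's theorem, graphs of order $m$ with bounded clique number have chromatic number $o(m)$. Finally, taking induced subgraphs and disjoint unions shows that $\rho$ is nondecreasing and subadditive.

\section{Clique extensions and the independence bound}\label{sec:extension}

The following construction restores a deleted clique while adding at most one to the valency of every other vertex. For a clique of order two it is the endpoint family of \cite{Davoodi}. A version in which the cells are partitioned by matchings appears in \cite{BDGT}.

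Let $Q$ be a clique of $G$. Its \emph{cells} are the sets
\[
V_S=\{x\in V(G)\setminus Q:N(x)\cap Q=S\},\qquad \varnothing\ne S\subseteq Q.
\]
Partition each cell into cliques, using a minimum partition unless another is specified. Let $\mathcal E_Q$ consist of $Q$ and all cliques $S\cup P$, where $P$ is a part of $V_S$.

\begin{lemma}[Clique extension]\label{lem:extension}
The family $\mathcal E_Q$ covers every edge meeting $Q$, and each vertex outside $Q$ lies in at most one of its members. The valency of $u\in Q$ is one more than the number of parts in the $2^{|Q|-1}$ cells $V_S$ with $u\in S$. If $V_Q\ne\varnothing$, the member $Q$ may be omitted.
\end{lemma}

\begin{proof}
The cells are disjoint, and those with $u\in S$ partition $N(u)\setminus Q$. Any member arising from $V_Q$ contains $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independence}]
We use induction on $n$. Fix a maximum clique $K$, and put $F=V(G)\setminus K$ and $\alpha=\alpha(G)$. We seek a cover in which every vertex $w$ satisfies
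\begin{equation}\label{eq:target}
2\val(w)\le|F|+\alpha+1.
\end{equation}

Suppose that $F$ is independent. The cliques $K$ and $N[j]$, $j\in F$, form a cover with valencies at most $|F|+1$. This suffices unless $\alpha=|F|$. In that case every vertex of $K$ has a neighbor in $F$. We may therefore remove from the member $K$ all vertices complete to $F$, after which all valencies are at most $|F|$.

Now suppose that $F$ contains an edge. For $w\in F$ let $x(w)=|F\setminus N(w)|$, which counts $w$ itself. Choose an edge $uv$ in $F$ maximizing $\min\{x(u),x(v)\}$. Add $\mathcal E_{\{u,v\}}$ to the cover of $G-\{u,v\}$ given by induction, omitting $\{u,v\}$ if $u$ and $v$ have a common neighbor. Since $K$ is still a maximum clique of $G-\{u,v\}$, all vertices other than $u,v$ satisfy \eqref{eq:target}. By symmetry it remains to consider $u$.

Put $A=N(u)\setminus N[v]$ and $D=N(u)\cap N(v)$. For $Z\in\{A,D\}$, let $J_Z$ be the independent set left exposed by a maximal matching of $Z\cap F$. Put $\varepsilon_Z=1$ if some vertex of $Z\cap K$ has no neighbor in $J_Z$, and $\varepsilon_Z=0$ otherwise. In the first case use $Z\cap K$ as one part. In the second, attach each vertex of $Z\cap K$ to a neighbor in $J_Z$. This gives
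\[
2\theta(Z)\le|Z\cap F|+s_Z,\qquad s_Z=|J_Z|+2\varepsilon_Z.
\]
As $v$ is anticomplete to $A$, we have $|J_A|+\varepsilon_A+1\le\alpha$. Also $|J_D|+\varepsilon_D\le\alpha$. Hence
\[
s_A\le\alpha,\qquad s_D\le\alpha+1,\qquad |A\cap F|+|D\cap F|=|F|-x(u)-1.
\]
If $D=\varnothing$, then $2\val(u)=2\theta(A)+2\le|F|+\alpha$. Otherwise
\[
2\val(u)\le|F|-x(u)-1+s_A+s_D.
\]
This implies \eqref{eq:target} if $|J_A|\le x(u)-1$ or $|J_D|\le x(u)$. If neither holds, take $d\in J_D$. Then $x(v)\ge|J_A|+1>x(u)$ and $x(d)\ge|J_D|>x(u)$, so the edge $vd$ contradicts the choice of $uv$.
\end{proof}

In particular, every graph satisfies
\begin{equation}\label{eq:basic}
\lcc(G)\le b(G).
\end{equation}

\section{The equality problem}\label{sec:equality}

By Theorem~\ref{thm:independence}, equality in \eqref{eq:chromatic} forces equality in the coloring bound of \cite{BD,Schiermeyer}. We include a proof of that bound in order to extract the structure we need.

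\begin{lemma}\label{lem:BD}
Every graph $G$ of order $n\ge1$ satisfies $2\chi(G)\le n+\omega(G)-\alpha(G)+1$. If equality holds and $I$ is a maximum independent set, then either
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item $\alpha(G)+\omega(G)=n+1$ and $\chi(G)=\omega(G)$, or
\item $G-I$ consists of a maximum clique $K$ of $G$ and one further vertex $c$, and $\chi(G)=|K|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any graph $H$, applying \eqref{eq:theta} to $\overline H$ gives
\begin{equation}\label{eq:coloring}
2\chi(H)\le|H|+\omega(H)-\beta(\overline H),
\end{equation}
with equality if $\alpha(H)\le2$. It follows that $2\chi(H)\le|H|+\omega(H)-1$ whenever $\alpha(H)\ge2$. Indeed, if $\alpha(H)=2$, then $\beta(\overline H)\ge1$ by Lemma~\ref{lem:TB}. If $\alpha(H)\ge3$, use one color on an independent triple and apply \eqref{eq:coloring} to the rest.

Put $H=G-I$. If $H$ is complete or empty, then $G$ is a split graph and $\chi(G)=\omega(G)$. The assertion then follows from $\alpha(G)+\omega(G)\le n+1$, and equality gives (a). Otherwise
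\[
2\chi(G)\le2\chi(H)+2\le|H|+\omega(H)+1\le n-\alpha(G)+\omega(G)+1.
\]
This proves the inequality for all graphs.

Suppose that equality holds throughout the last display. The inequality just proved, applied to $H$, gives $\alpha(H)=2$. Thus $\overline H$ is triangle-free and $\beta(\overline H)=1$. Apply Lemma~\ref{lem:TB} to $\overline H$. Either $|S|=1$ and all components of $\overline H-S$ are singletons, or $S=\varnothing$ and the only nonsingleton component $D$ has $e(D)=1$. In the latter case $D$ is $K_2$, $P_3$, or $C_5$, since a triangle-free graph with independence number two has at most five vertices. So, apart from isolated vertices, $\overline H$ is a star or a $5$-cycle. A star with center $c$ gives (b).

In the remaining case $H$ is the join of $C_5$ with a clique of some order $s\ge0$. Here $\omega(G)=s+2$ and $\chi(G)=s+4$. Color $H$ with $s+3$ colors. Some vertex of $I$ must see all colors. It is then adjacent to the whole clique and to three vertices of the cycle, so it lies in a clique of order $s+3$, a contradiction.
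\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Suppose that $G$ has the stated partition. Then $\chi(G)=|K_0|+\chi(C_0)$, so $r(G)=|I_0|+\theta(C_0)$. In any cover, the cliques through a universal vertex of $K_0$ cover $I_0\cup C_0$. Hence $\lcc(G)\ge r(G)$, and equality holds in \eqref{eq:chromatic}.

Conversely, suppose that $\lcc(G)=r(G)$. Let $I$ be a maximum independent set and put $\alpha=|I|$. By Theorem~\ref{thm:independence}, equality holds in Lemma~\ref{lem:BD}.

In case (a), $r(G)=\alpha$, and a maximum clique $K$ meets $I$ in one vertex $z$, with $K\cup I=V(G)$. Put $K_0=K\setminus\{z\}$, $I_0=I\setminus\{z\}$, and $C_0=\{z\}$. If $K_0$ has no universal vertex, then $\alpha\ge2$ because $n\ge2$, and the cliques $K$ and $N[j]$, $j\in I_0$, give $\lcc(G)\le\alpha-1$. This is impossible, so the partition is as required.

In case (b), $r(G)=\alpha+1$, so no cover has all valencies at most $\alpha$. Put $L=K\setminus N(c)$, which is nonempty, and let $Q_j=\{j\}\cup(N(j)\cap K)$ for $j\in I$. For $k\in L$, color $K$ with distinct colors and give $c$ the color of $k$. Since $\chi(G)>|K|$, some $i_k\in I$ sees every color. As $K$ is a maximum clique,
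\[
N(i_k)=(K\setminus\{k\})\cup\{c\}.
\]
If $L=\{k\}$, then $N[i_k]$ is a clique larger than $K$. Thus $\alpha\ge|L|\ge2$.

Suppose that, for some $k\in L$, every vertex of $L$ has a neighbor in $I\setminus\{i_k\}$. Let $U$ be the set of vertices of $K$ complete to $I$, so that $U\cap L=\varnothing$. Take the cliques
\[
K\setminus U,\qquad (K\setminus L)\cup\{c,i_k\},\qquad (L\setminus\{k\})\cup\{i_k\},\qquad Q_j\quad(j\in I\setminus\{i_k\}),
\]
and the edges from $c$ to $I\setminus\{i_k\}$. They form a cover, because the edges between $U$ and $L$ lie in the cliques $Q_j$. Apart from $K\setminus U$, each vertex of $K\cup\{c\}$ lies in one clique for each of its neighbors in $I$. Vertices of $I$ lie in at most two. All valencies are therefore at most $\alpha$, a contradiction.

The supposition holds whenever $|L|\ge3$, so $L=\{k,k'\}$. Write $i=i_k$ and $i'=i_{k'}$. Since the supposition fails for both $k$ and $k'$, we have $N(k')\cap I=\{i\}$ and $N(k)\cap I=\{i'\}$. Put
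\[
K_0=K\setminus L,\qquad I_0=I\setminus\{i,i'\},\qquad C_0=\{c,i,k',k,i'\}.
\]
Then $C_0$ induces a $5$-cycle complete to $K_0$, and $C_0\setminus\{c\}$ is anticomplete to $I_0$. Start a cover with the three cliques
\begin{equation}\label{eq:three}
K_0\cup\{i,k'\},\qquad K_0\cup\{i',k\},\qquad \{k,k'\}.
\end{equation}

If $c$ has a neighbor $j\in I_0$, add $Q_j\cup\{c\}$, the clique $(K_0\setminus N(j))\cup\{c,i\}$, all $Q_{j'}$ with $j'\in I_0\setminus\{j\}$, and the edges from $c$ to $I\setminus\{i,j\}$. In this cover, the valency is at most $3+(|I_0|-1)=\alpha$ on $K_0$, at most $\alpha$ at $c$, and at most two elsewhere. Hence $c$ has no neighbor in $I_0$.

Finally, add to \eqref{eq:three} the cliques $K_0\cup\{c,i\}$, $\{c,i'\}$, and $Q_j$ for $j\in I_0$. A vertex with valency greater than $\alpha$ in this cover lies in $K_0$ and is complete to $I_0$. Such a vertex must exist, and it is universal.
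\end{proof}

\section{Linear savings from matchings and triangles}\label{sec:savings}

We show that \eqref{eq:basic} can be improved by a fixed multiple of $\tau(G)$ unless $G$ is nearly triangle-free. In the exceptional case, a single vertex partition bounds all valencies. Throughout this section, $n,\alpha,\nu,\tau,\beta$, and $b$ refer to $G$.

\subsection{Large matchings}

We delete the edges of a fixed maximum matching one at a time. Some endpoints gain nothing over \eqref{eq:basic}, but each of them can pass part of its valency to many vertices that are still present.

\begin{lemma}[Matching saving]\label{lem:matching}
If $G$ has an edge, then
\[
\lcc(G)\le b+2-\frac{\beta^2}{2^{15}\tau}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and $\beta\le\tau$, we may assume $\beta\ge64$. Fix a maximum matching $M$, and put $G_\nu=G$ and $m_0=\lfloor\beta/2\rfloor$. We define induced subgraphs $G_m$ of order $n_m=n-2(\nu-m)$, each containing exactly $m$ edges of $M$.

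Given $G_m$ with $m>m_0$, let $x_m(w)=|V(G_m)\setminus N(w)|$. Choose an edge $uv\in M$ of $G_m$ maximizing $x=\min\{x_m(u),x_m(v)\}$, and put $G_{m-1}=G_m-\{u,v\}$. Form $\mathcal E_{\{u,v\}}$ in $G_m$, keeping the member $\{u,v\}$. If $x\le\beta/8$, use minimum partitions of the cells. Otherwise partition each cell $Z$ into a maximum matching of $Z$ and the singletons of its exposed set $J_Z$. These families and an optimal cover of $G_{m_0}$ together cover $G$.

Since $\alpha(G_{m_0})\le n-2\nu+m_0\le\alpha-\beta/2$, inequality \eqref{eq:basic} bounds the valency of each vertex of $G_{m_0}$ by
\[
\nu-m_0+b(G_{m_0})\le b-\beta/4.
\]
Consider an endpoint $w$ of the edge $uv$ deleted from $G_m$. Let $A$ and $D$ be the cells $V_{\{w\}}$ and $V_{\{u,v\}}$, and let $s$ be their total number of parts. Then $\val(w)\le\nu-m+1+s$. By the choice of $uv$, there is a set $Y$ of $m$ vertices of $G_m$, one from each remaining edge of $M$, with $x_m(y)\le x$ for all $y\in Y$. Note that
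\[
(\nu-m)+|V(G_m)\setminus Y|=n-\nu=b-\beta/2.
\]
There are three cases.

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item Suppose that $x\le\beta/8$. The complement of $G[Y]$ has maximum degree at most $x-1$, so $\theta(Y)\le x$. Thus $s\le|V(G_m)\setminus Y|+2x$, and $\val(w)\le b+1-\beta/4$.

\item Suppose that $x>\beta/8$ and $|J_A|,|J_D|>x$. Let $Z\in\{A,D\}$. The independent set $J_Z$ is disjoint from $Y$, and each vertex of $Y$ has at least two neighbors in it. A matching edge of $Z$ with both ends in $Y$ would therefore lie on an augmenting path of length three. Hence every part has a vertex outside $Y$, and $\val(w)\le b+1-\beta/2$.

\item Otherwise $x>\beta/8$, and $\mu=|J_A|+|J_D|-\alpha$ is at most $x$. As $2s=n_m-x_m(w)-1+\alpha+\mu$, we get
\[
\val(w)\le b+1-(x-\mu)/2.
\]
If $\mu\le\beta/16$, this is at most $b+1-\beta/32$. If $\mu>\beta/16$, call $w$ \emph{tight}.
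\end{enumerate}
Thus tight vertices have valency at most $b+1$, and all others have valency at most $b+1-\beta/32$.

Let $w$ be tight. The bipartite graph on $J_A\cup J_D$ has independence number at most $\alpha$, so by K\"onig's theorem it has a matching of size at least $\mu$. Let $R(w)\subseteq J_D$ be the set of its ends in $J_D$. For an edge $ad$ of this matching, with $d\in R(w)$, a \emph{transfer} from $w$ to $d$ enlarges the member $\{w,a\}$ to $\{w,a,d\}$ and removes $w$ from the member that was originally $\{u,v,d\}$. It preserves coverage, lowers $\val(w)$ by one, raises $\val(d)$ by one, and changes no other valency. Transfers for distinct pairs $(w,d)$ can be made simultaneously; in particular, $uv$ stays covered by $\{u,v\}$.

Put $\ell=\lfloor\beta/64\rfloor\ge1$ and $h=\lfloor\ell^2/(2\nu)\rfloor\le\ell$. The \emph{load} of a vertex is the number of transfers it has received. Process the tight vertices in order of deletion. A vertex $w$ of load $\lambda$ makes $\lambda+h$ transfers, to distinct vertices of $R(w)$ whose loads are less than $\ell$.

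This is always possible. Each step raises the total load on the unprocessed vertices of $G$ by exactly $h$, so this total never exceeds $2\nu h\le\ell^2$. The set $R(w)$ lies in $G_{m-1}$, so it consists of more than $4\ell$ unprocessed vertices. At most $\ell$ of them have load $\ell$, while $\lambda+h\le2\ell$.

At the end, tight vertices have valency at most $b+1-h$. The others have valency at most $b+1-\beta/32+\ell\le b+1-h$. Since $\ell\ge\beta/128$ and $\nu\le\tau$, we have $h\ge\beta^2/(2^{15}\tau)-1$.
\end{proof}

\subsection{Many disjoint triangles}

\begin{lemma}[Triangle saving]\label{lem:triangles}
If $G$ has $t$ disjoint triangles, then
\[
\lcc(G)\le b-t/68+5\beta+1.
\]
\end{lemma}

\begin{proof}
We first show that every graph $H$ with at least $34h$ disjoint triangles satisfies
\begin{equation}\label{eq:small-alpha}
2\lcc(H)\le|H|+4\alpha(H)-h.
\end{equation}
Let $Y=\{y:|V(H)\setminus N(y)|\le3h\}$. A triangle-free subset of $Y$ has at most $6h$ vertices: it is either independent or contains an edge whose ends have no common neighbor in it. Choose disjoint triangles $T_1,\dots,T_h$, avoiding $Y$ if $|Y|<33h$. Delete them in order, forming $\mathcal E_{T_i}$ in the current graph, and cover what remains optimally. By \eqref{eq:basic}, a remaining vertex has valency at most $h+(|H|-3h+\alpha(H))/2$, as required.

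For $u\in T_i$, the set $B=N(u)\setminus(T_1\cup\dots\cup T_i)$ is the union of four cells. Take a maximal family of disjoint triangles in each of them, with $t'$ triangles in all. By \eqref{eq:theta-triangles},
\[
2\val(u)\le2i+|B|+4\alpha(H)-t'.
\]
If $u\notin Y$, then $|B|\le|H|-3h$, which suffices. If $u\in Y$, then $|Y|\ge33h$, so $|B\cap Y|\ge27h$. The $t'$ triangles miss at most $24h$ of these vertices, and hence $t'\ge h$. As $|B|\le|H|-3i$, this proves \eqref{eq:small-alpha}.

Now take $S$ from Lemma~\ref{lem:TB}, and let $U$ be the union of the noncomplete components of $G-S$. Each of these has $\alpha(D)\le2e(D)$, so $\alpha(U)\le2\beta$. Also $|S|\le\beta$. At least $t-(n-|U|)$ of the given triangles lie in $U$, so \eqref{eq:small-alpha} gives $2\lcc(U)\le n+8\beta-t/34+1$. The other components are cliques. Therefore
\[
\lcc(G-S)\le b-t/68+4\beta+1.
\]
For each $s\in S$, add the cliques $\{s\}\cup P$, where $P$ ranges over a minimum clique partition of $N(s)$. Vertices outside $S$ gain at most $\beta$. Vertices of $S$ have valency at most $\theta(G)+\beta\le b-t/2+\beta$.
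\end{proof}

\subsection{Nearly triangle-free graphs}

Fix a maximal family $T_1,\dots,T_t$ of disjoint triangles of $G$, and put
\begin{equation}\label{eq:decomposition}
Y=T_1\cup\dots\cup T_t,\qquad X=G-Y,\qquad p=t+\theta(X).
\end{equation}
The graph $X$ is triangle-free, so $p=t+|X|-\nu(X)$ and $\theta_3(G)\le p$.

\begin{lemma}\label{lem:nearly}
If $\nu(X)\ge4\beta(X)+14t$, then $\lcc(G)\le p$.
\end{lemma}

\begin{proof}
Let $M$ be a maximum matching of $X$, and put $m=|M|$. For $y\in Y$, let $k(y)$ count the edges of $M$ not contained in $N(y)$. Call $y$ \emph{light} if $k(y)\ge2\beta(X)+4t$, and \emph{heavy} otherwise. The neighbors of $y$ on these $k(y)$ edges form a set of size at most $k(y)$. By Lemma~\ref{lem:TB}, its independence number is at most $2\beta(X)$. Thus, for light $y$, inequality \eqref{eq:theta} gives
\[
\theta(N(y)\cap X)\le(m-k(y))+(|X|-2m)+\frac{k(y)}2+\beta(X)\le p-3t.
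\]
Cover the edges from each light $y$ to $X$ by adding $y$ to the parts of a minimum clique partition of $N(y)\cap X$. Cover individually the edges of $X$ and the edges between light vertices.

The edges of $M$, the exposed vertices of $X$, and the sets of light vertices in the $T_i$ partition the nonheavy vertices into at most $p$ cliques. For each heavy $y$ and each part $P$, add $\{y\}\cup(P\cap N(y))$.

Only the edges between heavy vertices remain. The ends of such an edge are both complete to more than $6t$ edges of $M$, and $|Y|=3t$. We can therefore greedily assign to each such edge $yy'$ an edge $f\in M$ in $N(y)\cap N(y')$, so that incident edges receive different members of $M$. Replace $\{y\}\cup f$ and $\{y'\}\cup f$ by $\{y,y'\}\cup f$. This completes the cover without raising any valency.

Heavy vertices have valency at most $p$. A light vertex lies in at most $p-3t$ cliques of its own and at most one more for each other vertex of $Y$. The valency of a vertex of $X$ is at most its degree, which is at most
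\[
\alpha(X)+3t=|X|-2m+\beta(X)+3t\le p.\qedhere
\]
\end{proof}

Put $\Lambda(G)=\max\{\lcc(G),\theta_3(G)\}$ and $\eta=2^{-45}$. The three lemmas combine as follows.

\begin{proposition}\label{prop:dichotomy}
Let $G$ be nonempty. In the notation of \eqref{eq:decomposition}, either $X$ is nonempty and $\Lambda(G)\le t+\theta(X)$, or $\Lambda(G)\le b-\eta\tau+2$.
\end{proposition}

\begin{proof}
If Lemma~\ref{lem:nearly} applies, then $X$ is nonempty and the first alternative holds. Otherwise $G$ has an edge, and
\[
\tau\le3t+2\nu(X)<8\beta(X)+31t.
\]
Hence $b-\theta_3(G)\ge b-p\ge(t+\beta(X))/2\ge\tau/62$. It remains to bound $\lcc(G)$. Since $\nu\ge\nu(X)+t$, we have $\beta(X)\le\beta+t$, and so $\tau<8\beta+39t$. If $\beta\ge2^{-15}\tau$, apply Lemma~\ref{lem:matching}. Otherwise $t>\tau/40$, and Lemma~\ref{lem:triangles} suffices because $1/2720-5\cdot2^{-15}>\eta$.
\end{proof}

\section{Stability of the chromatic inequality}\label{sec:stability}

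To prove Theorem~\ref{thm:stability}, we pass first to a subgraph with bounded clique number and then to a triangle-free subgraph. An upper bound on the growth of $g$ shows that each passage loses only a constant.

\subsection{The triangle-free problem}

The function $g$ is nondecreasing by definition. By \eqref{eq:theta}, a nonempty triangle-free graph $X$ satisfies
\begin{equation}\label{eq:gap}
r(X)-\theta(X)=\nu(X)+1-\chi(X)\ge g(\gamma(X)).
\end{equation}

\begin{lemma}\label{lem:g}
The estimate \eqref{eq:g} holds. Moreover, for all integers $k,d\ge0$,
\begin{equation}\label{eq:growth}
g(k+d)\le g(k)+5d/9+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $d\ge1$, and let $m$ be least with $m-\rho(m)-2\sqrt m\ge d$. Then $d\le m<d+1+\rho(m)+2\sqrt m$, so $m=(1+o(1))d$. Subadditivity and \eqref{eq:ramsey} now give
\[
m\le d+(1+o(1))\rho(d).
\]
Take a graph attaining $g(k)$, and add a disjoint triangle-free graph of order $m$ with independence number $\rho(m)$. By \eqref{eq:triangle-free-coloring}, the chromatic number grows by at most $2\sqrt m$, so the defect grows by at least $d$. The matching number grows by at most $m/2$. Hence $g(k+d)\le g(k)+m/2$. This proves \eqref{eq:growth}. It also proves the upper bound in \eqref{eq:g}, since $K_1$ shows that $g(0)\le0$.

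For the lower bound, let $X$ attain $g(k)$, and write $\tau=\tau(X)$ and $\beta=\beta(X)$. Then $\tau\ge\gamma(X)\ge k$. Take $S$ from Lemma~\ref{lem:TB}, fix an integer $j\ge1$, and let $U$ be the union of the components $D$ of $X-S$ with $\alpha(D)>j$. By \eqref{eq:TB}, $\alpha(U)\le(1+1/j)\beta$. Every other component has independence number and maximum degree at most $j$, and hence order at most $j(j+1)$. The set $S$ and the nonsingleton components together form a vertex cover, so \eqref{eq:TB} also gives $\tau\le|U|+j(j+1)\beta$. Consequently
\[
\rho(\tau)\le\alpha(U)+\rho\bigl(j(j+1)\beta\bigr)\le(1+2/j)\beta+O_j(1).
\]
As $j$ is arbitrary, $\beta\ge(1-o(1))\rho(\tau)$. Applying \eqref{eq:triangle-free-coloring} to a minimum vertex cover gives $\chi(X)\le2\sqrt\tau+2=o(\rho(\tau))$. Therefore
\[
g(k)=\frac{\tau+\beta}2+1-\chi(X)\ge\frac\tau2+\Bigl(\frac12-o(1)\Bigr)\rho(\tau),
\]
and $\tau\ge k$ completes the proof.
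\end{proof}

If $H$ is an induced subgraph of $G$, then $d=r(G)-r(H)$ is nonnegative and $\gamma(G)\le\gamma(H)+d$. Thus \eqref{eq:growth} yields
\begin{equation}\label{eq:lifting}
g(\gamma(G))\le g(\gamma(H))+\tfrac59\bigl(r(G)-r(H)\bigr)+O(1).
\end{equation}

\subsection{Bounded clique number}

\begin{proposition}\label{prop:bounded}
Every $K_{36}$-free graph $Z$ satisfies $r(Z)-\Lambda(Z)\ge g(\gamma(Z))-O(1)$.
\end{proposition}

\begin{proof}
We may assume that $Z$ is nonempty. Apply Proposition~\ref{prop:dichotomy} to $Z$.

In the first alternative, put $d=r(Z)-r(X)$. The set $Y$ is $K_{36}$-free and has $3t$ vertices, so $\chi(Y)\le t/2+O(1)$. Hence $d\ge3t-\chi(Y)\ge5t/2-O(1)$. By \eqref{eq:gap},
\[
r(Z)-\Lambda(Z)\ge r(X)-\theta(X)+d-t\ge g(\gamma(X))+3d/5-O(1),
\]
and \eqref{eq:lifting} applies.

In the second alternative, put $\tau=\tau(Z)\ge\gamma(Z)$. Since $r(Z)-b(Z)=\tau/2+1-\chi(Z)$,
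\[
r(Z)-\Lambda(Z)\ge(1/2+\eta)\tau-\chi(Z)-1.
\]
Coloring a maximum independent set with one color shows that $\chi(Z)\le\eta\tau/2+O(1)$. By \eqref{eq:g}, $g(\gamma(Z))\le g(\tau)\le(1+\eta)\tau/2+O(1)$. The assertion follows.
\end{proof}

\subsection{Restoring large cliques}

\begin{lemma}\label{lem:large}
Suppose that $V(G)$ is the disjoint union of a clique $K$, cliques $W_1,\dots,W_w$ of order $36$, and a set $Z$. Then
\[
\lcc(G)\le\Lambda(Z)+8w+O(1).
\]
\end{lemma}

\begin{proof}
If $Q$ and $Q'$ are disjoint cliques, every cell of $Q$ in $G[Q\cup Q']$ is a clique. So $\mathcal E_Q$, formed in this graph and without the member $Q$, covers the edges between $Q$ and $Q'$. Its valencies are at most $2^{|Q|-1}$ on $Q$ and at most one on $Q'$. Denote this family by $\mathcal E(Q,Q')$.

Take an optimal cover of $Z$, the cliques $K,W_1,\dots,W_w$, and the families $\mathcal E(W_i,K)$. Partition $Z$ into $\theta_3(Z)$ cliques $P$ of order at most three, and add all families $\mathcal E(P,K)$ and $\mathcal E(P,W_i)$. Finally, split each $W_i$ into twelve triples, and choose a tournament on $\{1,\dots,w\}$ with all indegrees and outdegrees at most $w/2$. For each arc $i\to j$ and each triple $T$ of $W_i$, add $\mathcal E(T,W_j)$. The result is a cover of $G$ with valencies at most
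\[
\begin{array}{ll}
\lcc(Z)+4(w+1)&\quad\text{on }Z,\\[1mm]
1+w+\theta_3(Z)&\quad\text{on }K,\\[1mm]
1+2^{35}+\theta_3(Z)+(4+12)w/2&\quad\text{on each }W_i.
\end{array}
\]
Each of these is at most $\Lambda(Z)+8w+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability} and Corollary~\ref{cor:explicit}]
Let $K$ be a maximum clique of $G$, and let $W_1,\dots,W_w$ be a maximal family of disjoint $36$-cliques of $G-K$. The remaining set $Z$ is $K_{36}$-free. By \eqref{eq:coloring}, $\chi(G-Z)\le|K|+18w$, so $d=r(G)-r(Z)\ge18w$. Lemma~\ref{lem:large}, Proposition~\ref{prop:bounded}, and \eqref{eq:lifting} give
\begin{align*}
r(G)-\lcc(G)&\ge r(Z)-\Lambda(Z)+d-8w-O(1)\\
&\ge g(\gamma(Z))+5d/9-O(1)\\
&\ge g(\gamma(G))-O(1).
\end{align*}
This is the asserted upper bound.

For sharpness, let $X$ attain $g(k)$, and obtain $G$ by adding a universal vertex to $X$. Then $r(G)=r(X)$ and $\gamma(G)=\gamma(X)\ge k$. In any cover, the cliques through the new vertex cover $V(X)$. Hence $\lcc(G)\ge\theta(X)=r(G)-g(k)$.

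The estimate \eqref{eq:g} was proved in Lemma~\ref{lem:g}. Together with \eqref{eq:ramsey}, it gives the first part of Corollary~\ref{cor:explicit}. It also gives $g(k)\ge k/2-O(1)$ for all $k$, and substituting the definition of $\gamma(G)$ yields the second part.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Up to an additive constant, the graphs of defect at least $k$ that come closest to the chromatic bound are triangle-free graphs with a universal vertex added. Adding isolated vertices to the triangle-free part, or further universal vertices, changes neither the defect nor the argument for sharpness. So the bound cannot be improved by assuming that $\alpha(G)$ or $\chi(G)$ is large. By \eqref{eq:g}, finding the asymptotics of the second-order term is equivalent to finding those of the Ramsey number $R(3,k)$.

The constant $C$ produced by our proof is very large, and for small defect our improvements are those of Theorems~\ref{thm:equality} and~\ref{thm:independence}. A natural exact form of Corollary~\ref{cor:explicit} is
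\[
2\lcc(G)+\chi(G)\le n+\alpha(G)+2,
\]
in which the wheel with five spokes attains equality. This inequality holds when $\chi(G)\le\omega(G)+1$, by Theorem~\ref{thm:independence}, and when the defect exceeds an absolute constant, by Theorem~\ref{thm:stability}. We have not proved it for the remaining graphs.

\begin{thebibliography}{99}

\bibitem{AKS}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

\bibitem{BFJ}
C.~Bir\'o, Z.~F\"uredi, and S.~Jahanbekam, Large chromatic number and Ramsey graphs, \emph{Graphs Combin.} 29 (2013), 1183--1191.

\bibitem{BD}
R.~C. Brigham and R.~D. Dutton, A compilation of relations between graph invariants, \emph{Networks} 15 (1985), 73--107.

\bibitem{BDGT}
Cs.~Bujt\'as, A.~Davoodi, E.~Gy\H{o}ri, and Zs.~Tuza, Clique coverings and claw-free graphs, \emph{European J. Combin.} 88 (2020), 103114.

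\bibitem{Davoodi}
A.~Davoodi, Local clique covers and chromatic number, arXiv:2609.07988, 2026.

\bibitem{Finck}
H.-J. Finck, On the chromatic numbers of a graph and its complement, in \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 99--113.

\bibitem{GST}
A.~Gy\'arf\'as, A.~Seb\H{o}, and N.~Trotignon, The chromatic gap and its extremes, \emph{J. Combin. Theory Ser. B} 102 (2012), 1155--1178.

\bibitem{JMO}
R.~Javadi, Z.~Maleki, and B.~Omoomi, Local clique covering of claw-free graphs, \emph{J. Graph Theory} 81 (2016), 92--104.

\bibitem{Kim}
J.~H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, \emph{Random Structures Algorithms} 7 (1995), 173--207.

\bibitem{LP}
L.~Lov\'asz and M.~D. Plummer, \emph{Matching Theory}, North-Holland, 1986.

\bibitem{NG}
E.~A. Nordhaus and J.~W. Gaddum, On complementary graphs, \emph{Amer. Math. Monthly} 63 (1956), 175--177.

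\bibitem{Schiermeyer}
I.~Schiermeyer, A new upper bound for the chromatic number of a graph, \emph{Discuss. Math. Graph Theory} 27 (2007), 137--142.

\end{thebibliography}

\end{document}
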